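\documentclass[11pt]{article}
\usepackage{geometry}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\hf}{\widehat{HF}}
\newcommand{\spc}{\operatorname{Spin}^c}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\fu}{\mathfrak{u}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\eps}{\varepsilon}

\title{Cosmetic surgery on homologically essential knots in L-spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The cosmetic surgery conjecture predicts that, apart from obvious exceptions, different Dehn surgeries on a knot produce different oriented manifolds. We prove it for every knot in a Heegaard Floer L-space whose homology class has order greater than two. This covers all homologically essential knots in lens spaces of odd order and in branched double covers of quasi-alternating knots. Nothing is assumed about the surgered manifolds. For null-homologous knots in an arbitrary L-space, we show that a cosmetic pair of slopes must be $\pm2$ or $\pm1/q$, extending a theorem of Hanselman for the 3-sphere.
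\end{abstract}

\section{Introduction}

Let $K$ be a knot in a closed oriented 3-manifold $Y$, and let $M$ be its exterior. Two distinct slopes $\alpha$ and $\beta$ on $\partial M$ are \emph{purely cosmetic} if the Dehn fillings $M(\alpha)$ and $M(\beta)$ are homeomorphic as oriented manifolds. Such pairs are plentiful when $\partial M$ is compressible, since $M$ then has a solid torus as a connected summand. Otherwise they are expected to come only from symmetries.

\begin{conjecture}[Cosmetic surgery conjecture]\label{conj}
Suppose that $M$ is irreducible and is not a solid torus. If $\alpha$ and $\beta$ are purely cosmetic, then a homeomorphism of $M$ carries $\alpha$ to $\beta$.
\end{conjecture}

The conjecture is due to Gordon \cite{Gordon} and appears in \cite[Problem 1.81]{Kirby}. Most work on it concerns $S^3$. Building on \cite{BL,OSrat,Wu,NW}, Hanselman reduced that case to the slopes $\pm2$ and $\pm1/q$ \cite{Hanselman}. Daemi, Lidman and Miller Eismeier eliminated the second family \cite{DLME}, and a complete proof for $S^3$ was recently announced in \cite{OpenAI}. Lidman treated homotopically essential knots in the Poincar\'e sphere \cite{Lidman}. When $H_1(Y)\neq0$ much less is known, even for lens spaces. There are obstructions from the Casson--Walker invariant \cite{Ito,IJT}, and there are results on the special case in which one of the two fillings is $Y$ itself. That case was settled by Gainullin for null-homologous knots in L-spaces \cite{Gainullin}, and by Lee for knots in elliptic manifolds and for knots in nonzero isotropic classes \cite{Lee}.

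We consider arbitrary pairs of slopes. Floer homology is taken over $\F=\Z/2$ throughout, and an \emph{L-space} is a rational homology sphere with $\dim\hf(Y)=|H_1(Y)|$.

\begin{theorem}\label{main}
Let $K$ be a knot in an L-space $Y$ whose exterior has incompressible boundary. If $2[K]\neq0$ in $H_1(Y)$, then $K$ has no purely cosmetic pair of slopes.
\end{theorem}

Lens spaces and branched double covers of quasi-alternating links are L-spaces \cite{OSdouble}, and the determinant of a knot is odd. This gives the following.

\begin{corollary}\label{odd}
Conjecture~\ref{conj} holds for every homologically essential knot in an L-space with $|H_1|$ odd, and in particular in a lens space of odd order or the branched double cover of a quasi-alternating knot. In a lens space of even order, it holds for all knots outside two homology classes.
\end{corollary}

The same argument restricts the slopes for a null-homologous knot.

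\begin{theorem}\label{null}
Let $K$ be a null-homologous knot in an L-space whose exterior has incompressible boundary. Then any purely cosmetic pair of slopes is $\{\pm2\}$ or $\{\pm1/q\}$ for some $q$.
\end{theorem}

We do not settle Conjecture~\ref{conj} for classes of order one or two; see Remark~\ref{limits}.

Our plan comes from the work of Lidman and Moore on cosmetic crossings \cite{LM}. They compare two homeomorphic fillings with the rational longitude, deduce that the longitude is null-homologous, and then use the rigidity of Floer homology in L-spaces. We carry out the first step with correction terms and signatures, in place of their square-free hypothesis. For the second, we attach to $K$ a probability distribution on Alexander gradings. A cosmetic pair determines the variance of this distribution and imposes a symmetry on its Fourier transform. The two conditions are incompatible once $[K]$ has order at least three.

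Section~\ref{sec:homology} contains the homological step. In Section~\ref{sec:floer} we compute the Floer homology of the two fillings and derive the two conditions. Theorems~\ref{main} and~\ref{null} are proved in Section~\ref{sec:proofs}, and Section~\ref{sec:examples} gives examples.

\section{Homological obstructions}\label{sec:homology}

In this section $M$ is the exterior of a knot in any rational homology sphere. Our goal is Theorem~\ref{longitude}.

\subsection{Slopes and the rational longitude}

Let $T$ be the torsion subgroup of $H_1(M)$. The \emph{rational longitude} $\lambda$ is the unique slope whose class lies in $T$. Let $g$ be its order. We compare $M$ with a solid torus $V$, whose oriented boundary is identified with $\partial M$ so that $\lambda$ is its meridian. Choose a basis $(\mu_0,\lambda)$ for $H_1(\partial M)$ such that $V(p\mu_0-q\lambda)$ is $-p/q$ surgery on the unknot. We write a slope $\eta\ne\lambda$ as $(p,q)$ with $p>0$, set $|\eta|=p$, and order these slopes by $q/p$.

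The group $H_1(M(\eta))$ has order $|\eta|\,g\,|T|$ (see \cite[Section 2]{LM}), and the core of the filling has order $|\eta|\,g$. A purely cosmetic pair therefore has the form
\[
\alpha=(p,q),\qquad \beta=(p,q'),\qquad k=q'-q>0 .
\]
We keep this notation throughout.

Write $\bar d(Y)$ for the average of the correction terms of $Y$, and $S(q,p)$ for the Dedekind sum. Then $\bar d(V(p,q))=-S(q,p)$ \cite{Rasmussen}.

For slopes $\gamma,\delta$ at distance $n$, let $L(\gamma,\delta)=-L(\delta,\gamma)$ be the lens space of order $n$ made from solid tori with meridians $\gamma$ and $\delta$. There is a 2-handle cobordism from $M(\gamma)\#L(\gamma,\delta)$ to $M(\delta)$. The handle is attached along the connected sum of the core of $M(\gamma)$ with a core $O$ of the lens space. This cobordism is negative definite exactly when $\gamma<\delta$. In that case, with $a=|\gamma|$ and $b=|\delta|$, the three-term law for Dedekind sums \cite{Pommersheim} reads
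\begin{equation}\label{three}
\bar d(V(\delta))-\bar d(V(\gamma))-\bar d(L(\gamma,\delta))=\frac14-\frac{a^2+b^2+n^2}{12abn}.
\end{equation}
When $\gamma<\delta$ and $n=1$, we call $(\gamma,\delta)$ an \emph{edge} and denote the cobordism by $W(\gamma,\delta)$. Any two slopes other than $\lambda$ are joined by an increasing path of edges.

\subsection{Correction terms}

Let $W=W(\gamma,\delta)$. The group $H_2(W)$ is infinite cyclic. A generator $\Sigma$ is obtained by capping off a surface in $M$ with boundary $g\lambda=\pm g(b\gamma-a\delta)$. It has square $-g^2ab$, and it meets the cocore and the core of the handle $\pm ga$ and $\pm gb$ times, respectively. For $\ft\in\spc(W)$ put $\kappa(\ft)=\langle c_1(\ft),\Sigma\rangle/g$. By \cite[Section 9]{OSabs},
\begin{equation}\label{dineq}
d(M(\delta),\ft)-d(M(\gamma),\ft)\ \ge\ \frac{c_1(\ft)^2+1}{4}=\frac14-\frac{\kappa(\ft)^2}{4ab}.
\end{equation}
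Call the edge \emph{tight} if equality holds whenever $|\kappa(\ft)|\le a+b-1$. For $a=b=1$, the inequality in the next lemma is due to Lee \cite{Lee}.

\begin{lemma}\label{mono}
For every edge,
\[
\bar d(M(\delta))-\bar d(M(\gamma))\ \ge\ \bar d(V(\delta))-\bar d(V(\gamma))+\frac{1-g^{-2}}{6ab}.
\]
If equality holds, then the edge is tight.
\end{lemma}

\begin{proof}
Since $c_1$ is characteristic and $ab\equiv a+b-1\pmod 2$, the values of $\kappa$ form the set $a+b-1+\frac2g\Z$. Each value is taken equally often. On the extensions of a fixed $\spc$ structure on $M(\gamma)$, the function $\kappa$ runs once through a coset of $2a\Z$. The same holds for $M(\delta)$ and $2b\Z$.

Let $X=X_0+X_a+X_b$ be a sum of independent random variables. Here $X_a$ is uniform on $\{1-a,3-a,\dots,a-1\}$, and $X_b$ is defined likewise. The variable $X_0$ takes the values $-1,-1+\frac2g,\dots,1$ with probability $1/g$ each, except that $\pm1$ have probability $1/(2g)$. Then $X$ takes exactly the values of $\kappa$ in $[1-a-b,a+b-1]$, and it is uniformly distributed modulo $2a$ and modulo $2b$. Moreover
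\[
\E X^2=\frac{a^2+b^2-1+2g^{-2}}3 .
\]
Average \eqref{dineq}, giving $\ft$ a weight proportional to the probability that $X=\kappa(\ft)$. This measure restricts to the uniform measure on each end of $W$. Both claims now follow from \eqref{three} with $n=1$.
\end{proof}

Set $\Theta=12p\,(S(q',p)-S(q,p))$. Along an increasing path from $\alpha$ to $\beta$, the numbers $1/ab$ add up to $k/p$. So for a purely cosmetic pair, Lemma~\ref{mono} gives
\begin{equation}\label{lower}
\Theta\ \ge\ 2k(1-g^{-2}),
\end{equation}
and equality implies that every edge in $[\alpha,\beta]$ is tight.

\subsection{Signatures}

A character $\chi\colon H_1(Y)\to S^1$ has an invariant $\rho(Y,\chi)$ \cite{APS}. If $\chi$ extends over a 4-manifold $Z$, then $\rho(\partial Z,\chi)=\operatorname{sign}_\chi(Z)-\operatorname{sign}(Z)$. The average of $\rho$ over all characters of $V(p,q)$ is $4S(q,p)$, up to a universal sign. This average was applied to cosmetic surgery in \cite{BL,NW}. In the presence of torsion, we must first select characters that both fillings share.

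\begin{lemma}\label{upper}
For a purely cosmetic pair, $|\Theta|<6$.
\end{lemma}

\begin{proof}
Put $H=H_1(M)$. For each prime $\ell\mid p$, let $h_\ell$ be the largest integer $h$ with $(p/\ell)\mu_0\in\ell^hH+\Z\lambda$. Let $\nu=\prod_\ell\ell^{h_\ell+1}$. Modulo $\ell^{h_\ell+1}H$, the class $p\mu_0$ is a multiple of $\ell\lambda$, so $\alpha$, $\beta$ and $\lambda$ generate the same subgroup. Hence
\[
\Gamma=H/(\nu H+\Z\lambda)=H_1(M(\alpha))/\nu=H_1(M(\beta))/\nu .
\]
By the choice of $h_\ell$, the class $\mu_0$ has order exactly $p$ in $\Gamma$. The characters of $\Gamma$ therefore restrict on $\partial M$ to the characters of $H_1(V(\alpha))=H_1(V(\beta))=\Z/p$, each occurring equally often.

Let $D_\alpha$ and $D_\beta$ be the filling solid tori. Form $Z_M$ from $M\times[0,3]$ by attaching $D_\alpha\times[0,1]$ and $D_\beta\times[2,3]$ along $\partial M\times[0,3]$. Its boundary consists of $-M(\alpha)$, $M(\beta)$ and a lens space that does not depend on $M$. Form $Z_V$ in the same way. Both manifolds have signature $-1$, and every character $\chi$ of $\Gamma$ extends over both. Thus
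\begin{align*}
&\rho(M(\beta),\chi)-\rho(M(\alpha),\chi)-\rho(V(\beta),\chi)+\rho(V(\alpha),\chi)\\
&\hspace{6cm}=\operatorname{sign}_\chi(Z_M)-\operatorname{sign}_\chi(Z_V).
\end{align*}
The twisted intersection form of $Z_M$ factors through $H_2(Z_M,M(\alpha);\mathbb C_\chi)=H_2(D_\beta,\partial D_\beta;\mathbb C_\chi)$. This group vanishes if $\chi$ is nontrivial on $\partial M$, and has dimension one otherwise. The same applies to $Z_V$. So the right side vanishes except for a proportion $1/p$ of the characters. For those it has absolute value at most $2$, and it is zero for the trivial character.

Now average over $\chi$. The characters of $\Gamma$ are exactly the characters of order dividing $\nu$ on either filling, so the first two terms cancel. We obtain $4|\Theta|/(12p)<2/p$.
\end{proof}

\subsection{The order of the longitude}

\begin{theorem}\label{longitude}
If $\alpha<\beta$ are purely cosmetic, then $g=1$, $S(q,p)=S(q',p)$, and every edge in $[\alpha,\beta]$ is tight.
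\end{theorem}

\begin{proof}
By \eqref{lower} it suffices to show that $\Theta=0$. After changing $\mu_0$ we may assume $q>0$. The number $N(q,p)=12pS(q,p)$ is an even integer, and it is divisible by $6$ if $3\nmid p$ \cite{RG}. Since $0\le\Theta<6$, we need only exclude the case where $3\mid p$ and $\Theta\in\{2,4\}$.

In that case $6\mid N(p,q)$, and reciprocity states that $qN(q,p)+pN(p,q)=p^2+q^2+1-3pq$. Let $P=3p$ if $p$ is odd, and $P=6p$ if $p$ is even. It follows that $N(q,p)-q-q^{-1}$ is independent of $q$ modulo $P$. Therefore
\begin{equation}\label{cong}
\Theta\,qq'\equiv k(qq'-1)\pmod P .
\end{equation}
Reducing modulo $3$ gives $q\not\equiv q'$ and $\Theta\equiv2k\pmod 3$.

We next compare linking forms. Let $\eta\in\{\alpha,\beta\}$, and let $x\in H_1(M(\eta))$ be the class of the core. The subgroup $\Lambda=\langle px\rangle=\langle\lambda\rangle$ is orthogonal to $\langle x\rangle+T$, which has index $g$. Hence
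\[
\Lambda^\perp/\Lambda=\langle x\rangle/\Lambda\ \oplus\ T/\langle\lambda\rangle .
\]
The first summand carries the linking form of $V(\eta)$. The form on the second is computed inside $M$, so it does not depend on $\eta$. Thus the linking forms of $V(\alpha)$ and $V(\beta)$ are Witt equivalent. If $g=1$, their 3-primary parts are isometric, because linking forms of odd order satisfy cancellation \cite{Wall}. That would force $q\equiv q'\pmod 3$, so $g>1$.

Now \eqref{lower} gives $\Theta\ge3k/2$, so $(\Theta,k)$ is $(2,1)$ or $(4,2)$. In the first case \eqref{cong} gives $9\mid q^2+q+1$, which is impossible.

In the second case \eqref{cong} gives $p\mid(q+1)^2$. We can then write $p=cu^2$ and $(p,q+1)=cu\gamma$, where $\gamma$ is a slope with $|\gamma|=u$. Thus $\alpha=cu\gamma+\lambda$ and $\beta=cu\gamma-\lambda$. Dehn twisting along $\gamma$ shows that $L(\alpha,\gamma)=L(\lambda,\gamma)=-L(\gamma,\beta)$. Adding \eqref{three} for the pairs $(\alpha,\gamma)$ and $(\gamma,\beta)$ yields $\Theta=4+2p(c-3)$. So $c=3$, and $3$ divides $p$ to an odd power. Since $q\not\equiv q'\pmod3$, the 3-primary Witt classes of $V(\alpha)$ and $V(\beta)$ are the two different generators of $W(\Z/3)\cong\Z/4$. This is a contradiction.
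\end{proof}

\section{Floer homology of the fillings}\label{sec:floer}

From now on $\partial M$ is incompressible, $\alpha<\beta$ are purely cosmetic, and $Y=M(\mu)$ is an L-space with $\mu=(r,s)$ and core $K$. By Theorem~\ref{longitude}, $H_1(M)=\Z\mu_0\oplus T$ and $[K]$ has order $r$. We assume for the moment that $\alpha<\mu<\beta$. Lemma~\ref{between} will show that this is automatic.

\subsection{The knot complex}

The relative $\spc$ structures $\xi$ on $M$ form a torsor over $H_1(M)$. We write $\xi=(y,\fu)$, where $y$ is $r$ times the symmetrized Alexander grading and $\fu$ lies in the $T$-torsor $\cS$ of $\mu_0$-orbits. Following \cite{OSrat}, let
\[
C_\xi=CFK^\infty(Y,K,\xi),\qquad A_\xi=C_\xi\{\max(i,j)\ge0\},\qquad B_\xi=C_\xi\{i\ge0\}.
\]
Adding $\mu$ to $\xi$ raises $y$ by $r$ and lowers the filtration $j$ by one.

If $(\eta,\mu)$ is an edge with $|\eta|$ large, then $A_\xi$ computes $HF^+(M(\eta))$ in one $\spc$ structure. The projection $A_\xi\to B_\xi$ is the map induced by $W(\eta,\mu)$ in a $\spc$ structure with $\pm\kappa=2y-|\eta|$ \cite[Section 4]{OSrat}. In particular $y\in\Z+\frac{r-1}2$.

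\begin{lemma}\label{split}
If $|y|<r/2$, then $C_\xi=\cO_\xi\oplus N_\xi$ as a filtered complex. Here $\cO_\xi=\F[U,U^{-1}]$ is generated in filtration level $(0,0)$, and the complexes $N_\xi\{i=0\}$, $N_\xi\{j=0\}$, $N_\xi\{i\ge0\}$ and $N_\xi\{j\ge0\}$ are acyclic.
\end{lemma}

\begin{proof}
We follow Hom's argument for $S^3$ \cite{Hom}. For $|\eta|$ large, the edge $(\eta,\mu)$ lies in $[\alpha,\beta]$ and so is tight. Since $\bigl|2y-|\eta|\bigr|\le|\eta|+r-1$, the projection $A_\xi\to B_\xi$ sends the bottom of the tower to the bottom of the tower. Equivalently, there is a graded, filtered chain map $\cO_\xi\to C_\xi$ that is an isomorphism on homology, where the generator of $\cO_\xi$ has grading $d(Y,\xi)$.

The same applies to $-M$, and dualizing gives such a map $C_\xi\to\cO_\xi$. The composite is the identity of $\cO_\xi$, which gives the splitting. As $Y$ is an L-space, $\cO_\xi$ accounts for all of the homology of the four subquotients.
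\end{proof}

Shifting by multiples of $\mu$ extends the splitting to every $\xi$. Define
\[
R_\xi=H_*(N_\xi\{\max(i,j)=0\}),\qquad R(y)=\sum_{\fu\in\cS}\dim R_{(y,\fu)} .
\]
The function $R$ has finite support.

\begin{lemma}\label{nonzero}
$R$ is not identically zero.
\end{lemma}

\begin{proof}
The Alexander gradings in $\widehat{HFK}(Y,K)$ span an interval of length $1-\chi(F)/|\partial F\cdot\mu|$, where $F$ is a minimal rational Seifert surface \cite{Ni}, \cite[Theorem 2.2]{NWgenus}. This length is at least $1$, as $F$ is not a disk. The summands $\cO_\xi$ span an interval of length only $(r-1)/r$. So some $N_\xi$ has nonzero associated graded homology.

Shift $\xi$ so that the top group of this homology lies in filtration level $(0,1)$. That group is then the homology of $N_\xi\{i<0,\,j\ge0\}$, which is the kernel of the projection $N_\xi\{\max(i,j)\ge0\}\to N_\xi\{i\ge0\}$. The target is acyclic, so the source is not. Since $U$ acts locally nilpotently on the source, $R_\xi\ne0$.
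\end{proof}

\subsection{The mapping cone}

Let $\eta\in\{\alpha,\beta\}$ and $n=\Delta(\eta,\mu)$. Set $\eps=1$ for $\alpha$ and $\eps=-1$ for $\beta$. The manifold $M(\eta)$ is an integral surgery on $K\#O\subset Y\#L(\mu,\eta)$, with rational self-linking $\eps p/(rn)$. We recall the resulting mapping cone \cite[Sections 5--7]{OSrat}, with the absolute gradings of \cite{HL}.

Label the relative $\spc$ structures of $O$ by $z\in\Z+\frac{n-1}2$, which is $n$ times the Alexander grading. Let $I$ be the set of pairs $(y,z)$ modulo the relation $(y+r,z)\sim(y,z+n)$. The relative $\spc$ structures of $K\#O$ form the set $I\times\cS$. The framing acts on $I$ by a translation $\vartheta$, which adds $\eps p$ to $ny+rz$ and whose first coordinate is prime to $r$. We have
\[
\spc(M(\eta))=P_\eta\times\cS,\qquad P_\eta=I/\vartheta=\spc(V(\eta)).
\]
The steps $(1,0)$ and $(0,1)$ act on $P_\eta$ as the classes of $\mu_0$ and of the core. If we identify $H_1(V(\eta))$ with $\Z/p$ so that $\mu_0=1$, then the core is $x_\alpha=\pm q^{-1}$ or $x_\beta=\pm q'^{-1}$.

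The group $HF^+(M(\eta))$ is the homology of the cone of maps $v\colon A_\iota\to B_\iota$ and $h\colon A_\iota\to B_{\iota+\vartheta}$, for $\iota\in I\times\cS$. Suppose that $\iota=(y,z,\fu)$ with $|z|<n/2$. Then $A_\iota$ is a copy of $A_{(y,\fu)}$ with its grading raised by
\begin{equation}\label{shift}
Q_\eta(y,z)=d(L(\mu,\eta),z)+\eps\,\frac{(2ny+2rz-\eps p)^2}{4prn}+\frac{2-3\eps}4 ,
\end{equation}
and $B_\iota$ is a copy of $B_{(y,\fu)}$ with its grading raised by $Q_\eta(y,z)-1$. There is a corresponding cone for $\hf$.

\begin{lemma}\label{cone}
There is a function $e$ on $\cS$, the same for $\alpha$ and $\beta$, such that
\[
d(M(\eta),(\mathfrak s,\fu))=d(V(\eta),\mathfrak s)+e(\fu).
\]
The group $\hf(M(\eta))$ is the direct sum of the following. For each $\spc$ structure there is one copy of $\F$, in the grading of its correction term. For each $\xi=(y,\fu)$ and each $z$ with $|z|<n/2$ there is one copy of $R_\xi$, lying in the class of $(y,z,\fu)$, with its grading raised by $Q_\eta(y,z)$.
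\end{lemma}

\begin{proof}
By Lemma~\ref{split}, $v$ and $h$ vanish on the homology of the summands coming from $N_\xi$. In the cone for $\hf$, these summands contribute the copies of $R_\xi$.

For each $\fu$, the remaining summands form a copy of the cone for the core of $V(\mu)$, which computes the Floer homology of $V(\eta)$. By \eqref{shift}, the gradings of the two cones differ at $(y,z)$ by $d(Y,(y,\fu))-d(V(\mu),y)$. This difference has period $r$ in $y$. It is invariant under $\vartheta$ because both differentials are homogeneous. So it depends only on $\fu$, and we call it $e(\fu)$.
\end{proof}

In particular,
\begin{equation}\label{rank}
\dim\hf(M(\eta))=|H_1(M(\eta))|+\Delta(\eta,\mu)\sum_yR(y).
\end{equation}

\begin{lemma}\label{between}
Every L-space slope $\mu=(r,s)$ lies strictly between $\alpha$ and $\beta$. Moreover $m=p/r$ lies in $\frac12\Z$, and
\[
q=sm-\tfrac k2,\qquad q'=sm+\tfrac k2,\qquad \Delta(\alpha,\mu)=\Delta(\beta,\mu)=\tfrac{rk}2 .
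\]
\end{lemma}

\begin{proof}
By \cite{HRW}, $\dim\hf(M(\eta))$ is the minimal intersection number of a fixed immersed multicurve in the punctured torus with a line of slope $\eta$. Pulling the multicurve tight expresses this number as a finite sum $\sum_i\Delta(\eta,\eta_i)$, where the slopes $\eta_i$ do not depend on $\eta$. So $\dim\hf(M(\eta))/|\eta|$ is a convex function of the rational number that orders the slopes. It is at least $|T|$, with equality exactly at L-space slopes, and it takes equal values at $\alpha$ and $\beta$.

Suppose $\mu\notin(\alpha,\beta)$. By convexity, every slope in $[\alpha,\beta]$ is then an L-space slope. Applying \eqref{rank} to an interior one contradicts Lemma~\ref{nonzero}.

Thus $\alpha<\mu<\beta$. Now \eqref{rank} and Lemma~\ref{nonzero} give $ps-qr=q'r-ps$, and the remaining claims follow since $\gcd(r,s)=1$.
\end{proof}

\subsection{Two conditions on the ranks}

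From now on $n=rk/2$. Regard $y$ as a random variable whose distribution is proportional to $R(y)+R(-y)$, and let $\sigma^2=\E\,y^2$. Our first condition comes from adding up gradings, as Hanselman does in \cite{Hanselman}.

\begin{proposition}\label{variance}
We have
\begin{equation}\label{var}
\sigma^2=\frac pk-\frac{r^2-1}{12}-\frac{2(m^2-1)}{3k^2}.
\end{equation}
\end{proposition}

\begin{proof}
Add up the gradings of a homogeneous basis of $\hf(M(\eta))$. The total is the same for $\alpha$ and $\beta$, and so are the contributions of the correction terms and of the internal gradings of the $R_\xi$. By Lemma~\ref{cone},
\[
\sum_yR(y)\sum_{|z|<n/2}\bigl(Q_\beta(y,z)-Q_\alpha(y,z)\bigr)=0 .
\]
Since $\sum z=0$ and $\sum z^2=n(n^2-1)/12$, the inner sum is
\[
n\bigl(\bar d(L(\mu,\beta))+\bar d(L(\alpha,\mu))\bigr)+\frac{3n}2-\frac{2n^2y^2}{pr}-\frac p{2r}-\frac{r(n^2-1)}{6p}.
\]
Add \eqref{three} for $(\alpha,\mu)$ and $(\mu,\beta)$, and use $S(q,p)=S(q',p)$. This gives
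\[
\bar d(L(\mu,\beta))+\bar d(L(\alpha,\mu))=-\frac12+\frac{p^2+r^2+n^2}{6prn}.
\]
The inner sum therefore equals
\[
\frac{2n^2}{pr}\Bigl(\frac{pr}{2n}-\frac{r^2-1}{12}-\frac{p^2-r^2}{6n^2}-y^2\Bigr).
\]
Substituting $n=rk/2$ gives \eqref{var}.
\end{proof}

The second condition concerns how the rank is distributed among $\spc$ structures. For $a\in\Z$ define
\[
G(a)=\E\Bigl[\cos\frac{2\pi ay}p\Bigr]\,\sin\frac{\pi a}m\,\sin\frac{\pi a}p .
\]
This function is even and has period $p$. Up to a nonzero constant, it is the Fourier transform of the even part of the function
\[
\Phi(t)=\sum_{t'\equiv t\ (\mathrm{mod}\ p)}\Bigl(R\bigl(t'+\tfrac{r+1}2\bigr)+R\bigl(t'-\tfrac{r+1}2\bigr)-R\bigl(t'+\tfrac{r-1}2\bigr)-R\bigl(t'-\tfrac{r-1}2\bigr)\Bigr)
\]
on $\Z/p$.

\begin{proposition}\label{symmetry}
If $p\ge2$, then one of the following holds.
\begin{enumerate}
\item[\textup{(I)}] $q\equiv q'\pmod p$ and $G=0$.
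\item[\textup{(II)}] $qq'\equiv1\pmod p$ and $G(qa)=-G(a)$ for all $a$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $d_\eta$ be the correction term function on $P_\eta$. Let $f_\eta$ be the function on $P_\eta$ obtained by summing $\dim\hf-1$ over $\cS$. We first compute the Fourier transforms of these two functions, and then compare $\alpha$ with $\beta$.

Let $w(y,z)=[y/r]+[z/n]$, where brackets denote the nearest integer, and put $w_\pm=\max(0,\pm w)$. In the cone for $V(\eta)$, every summand is a tower, and the maps $v$ and $h$ are $U^{w_-}$ and $U^{w_+}$. If $b(\iota)$ is the lowest grading in $B_\iota$, then $b(\iota+\vartheta)-b(\iota)=2w(\iota)$. We claim that
\begin{align*}
d_\alpha(\iota)&=b(\iota)+1-2\sum_{l\ge1}w_+(\iota-l\vartheta)-2\sum_{l\ge0}w_-(\iota+l\vartheta),\\
d_\beta(\iota)&=b(\iota)+2\sum_{l\ge0}w_+(\iota+l\vartheta)+2\sum_{l\ge1}w_-(\iota-l\vartheta).
\end{align*}
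The right sides are invariant under $\vartheta$. Whenever $w$ is nonzero it has the sign of $ny+rz$, so each orbit contains an $\iota$ at which both sums vanish. Cancelling isomorphisms in the cone then leaves the single tower $A_\iota$ for $\alpha$, or $B_\iota$ for $\beta$. This proves the claim.

Let $\partial$ be the mixed difference operator, which assigns to a function $\psi$ on $I$ the function
\[
\partial\psi(y,z)=\psi(y+\tfrac12,z+\tfrac12)-\psi(y-\tfrac12,z+\tfrac12)-\psi(y+\tfrac12,z-\tfrac12)+\psi(y-\tfrac12,z-\tfrac12).
\]
It kills functions of $y$ alone and of $z$ alone. So \eqref{shift} gives $\partial b=2\eps/p$. Also $\partial w_+=\partial w_-$ is the indicator function of the single point $(r/2,-n/2)$. Label the $\vartheta$-orbit of $(r/2+t,-n/2)$ by $t\in\Z/p$. Then
\[
\partial d_\eta(t)=2\eps\bigl(1/p-\delta_{t,0}\bigr).
\]
By Lemma~\ref{cone}, $f_\eta$ is obtained by summing the function $R(y+r[z/n])$ over $\vartheta$-orbits. Its mixed difference is supported on the points $(r/2+t,-n/2)$, and we find that $\partial f_\eta=\Phi$. Hence, for each nontrivial character $\chi$ of $\Z/p$,
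\begin{equation}\label{fourier}
|\hat d_\eta(\chi)|=\frac2{|1-\chi(1)|\,|1-\chi(x_\eta)|},\qquad
\frac{\hat f_\eta(\chi)}{\hat d_\eta(\chi)}=-\frac\eps2\,\hat\Phi(\chi).
\end{equation}

Next we remove the torsion. Call an affine surjection $\spc(M(\eta))\to P_\beta$ \emph{good} if it pushes the functions $d$ and $\dim\hf-1$ forward to the same functions as the projection $\spc(M(\beta))\to P_\beta$ does. The two fillings are homeomorphic, so they have equally many good maps.

By Lemma~\ref{cone}, the Fourier transform of $d$ vanishes on characters that are nontrivial on both $P_\eta$ and $\cS$. On the other hand, $\hat d_\beta$ is nonzero on a faithful character. So every good map factors through $P_\eta$ or through $\cS$. The maps that factor through $\cS$ are the same for the two fillings, because the push-forwards of $d$ and of $\dim\hf-1$ to $\cS$ agree. Since some good map factors through $P_\beta$, some good map factors through $P_\alpha$.

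We obtain an affine bijection $P_\beta\to P_\alpha$ that identifies $(d_\beta,f_\beta)$ with $(d_\alpha,f_\alpha)$. Its linear part is multiplication by a unit $u$. The first equation in \eqref{fourier} gives
\[
|1-\zeta|\,|1-\zeta^{x_\alpha}|=|1-\zeta^u|\,|1-\zeta^{ux_\beta}|
\]
for all $p$th roots of unity $\zeta\ne1$. By Franz's independence lemma \cite[Section 10]{Turaev}, $u\equiv\pm1$ or $u\equiv\pm q^{-1}$. The correction terms modulo $2$ determine the linking form, so $q'\equiv u^2q\pmod p$. Finally, $\eps$ takes opposite values for $\alpha$ and $\beta$, so the second equation in \eqref{fourier} gives $G(ua)=-G(a)$. The two possibilities for $u$ give (I) and (II).
\end{proof}

\section{Proofs of the main theorems}\label{sec:proofs}

We keep the notation of Section~\ref{sec:floer}. The variance controls the sign of $G$ at low frequencies.

\begin{lemma}\label{sign}
If $0<a<p$ and $4a\sigma<p$, then $G(a)$ is a positive multiple of $\sin(\pi a/m)$. Consequently, with $J=\lfloor\sqrt p\rfloor$, alternative \textup{(II)} cannot hold if
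\begin{equation}\label{star}
J<m\qquad\text{and}\qquad 4J\sigma<p .
\end{equation}
\end{lemma}

\begin{proof}
The function $t\mapsto\cos\sqrt t$ is convex and decreasing on $[0,\pi^2]$, and it attains its global minimum at $\pi^2$. Its tangent line at any point of $[0,\pi^2/4]$ therefore lies below its graph on all of $[0,\infty)$. Taking expectations gives $\E\cos(2\pi ay/p)\ge\cos(2\pi a\sigma/p)>0$, which is the first claim.

By the pigeonhole principle, there are integers $1\le a,a'\le J$ with $a'\equiv\pm qa\pmod p$. Under \eqref{star}, both $G(a)$ and $G(a')$ are positive. This contradicts (II).
\end{proof}

\subsection{Proof of Theorem~\ref{main}}

Suppose that $K$ has a purely cosmetic pair. By Theorem~\ref{longitude}, the hypothesis $2[K]\ne0$ means that $r\ge3$. Since $m\ge\frac12$, we have $p\ge2$, and Proposition~\ref{symmetry} applies.

Suppose first that (I) holds, so that $p\mid k$. If $r\ge4$, then \eqref{var} gives $\sigma^2\le1-\frac54+\frac18<0$. So $r=3$, $m$ is an integer, and $k$ is even. Now $\sigma^2\ge0$ forces $k=p$. Hence $m\ge2$ and $\sigma^2\le\frac13$. Lemma~\ref{sign} gives $G(1)>0$, a contradiction.

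Suppose now that (II) holds. We have $qq'=s^2m^2-k^2/4\equiv1\pmod p$. If $k$ is even, then $m$ is an integer dividing $k^2/4+1$. If $k$ is odd, then $2m$ divides $k^2+4$, the integer $p$ is odd, and $r\equiv2\pmod4$.

Assume that $r<m$ and $k\ge9$. Then $J<m$ and $p\ge10$, and $p>36$ if $k=9$. The inequality of arithmetic and geometric means gives $\frac43r^2+\frac{32}{3}m^2/k^2\ge\frac{16\sqrt2}{3}\,p/k$. So by \eqref{var},
\[
16\sigma^2<8.46\,p/k+1.47<p .
\]
Thus \eqref{star} holds, and this case is excluded. If instead $r\ge m$, then $\sigma^2\ge0$ gives $(r^2-1)/12\le r^2/k+1/(2k^2)$, and so $k\le13$.

It remains to treat $k\le8$, together with $9\le k\le13$ and $r\ge m$. These are finitely many cases. For each $k$, the number $m$ is restricted by the divisibility above and $r$ is bounded by $\sigma^2\ge0$. There must also be a unit $s$ modulo $r$ such that $q=sm-k/2$ satisfies $q(q+k)\equiv1\pmod p$. Listing the solutions gives twenty-five triples $(k,r,p)$. Seven of them satisfy \eqref{star}:
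\[
(6,3,15),\ (7,22,583),\ (7,26,689),\ (8,4,68),\ (8,8,136),\ (8,13,221),\ (8,16,272).
\]
The other eighteen appear in Table~\ref{table}. For each of these, $q$ is determined modulo $p$ up to replacing it by $-q^{-1}$, which does not affect (II).

\begin{table}[ht]
\centering
$\begin{array}{rrrrr|l}
k&r&p&q&\sigma^2\le&(a,a',l)\\ \hline\hline
1&22&55&7&11.25&(1,4,6)\\
2&7&14&3&2.5&(1,1,3)\\
3&6&39&5&7.03&\text{see text}\\
3&18&117&31&9.03&(1,5,7)\\
4&4&20&3&2.75&(1,3,1)\\
4&11&55&13&2.75&(4,3,1)\\
5&10&145&41&15.17&(7,3,1)\\
5&14&203&12&18.77&(2,5,3)\\
5&26&377&41&13.57&(9,8,1)\\ \hline
\end{array}
\qquad
\begin{array}{rrrrr|l}
k&r&p&q&\sigma^2\le&(a,a',l)\\ \hline\hline
6&3&6&5&0.28&(1,1,1)\\
6&3&30&7&2.5&(4,2,1)\\
6&9&45&7&0.39&(13,1,1)\\
6&9&90&7&6.5&(1,7,1)\\
6&13&130&17&5.84&(8,6,1)\\
7&14&371&76&27.21&(5,9,1)\\
7&34&901&76&22.93&(12,11,1)\\
8&19&323&47&7.38&(7,6,1)\\
9&46&1955&718&26.12&(30,35,1)\\ \hline
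\end{array}$
\caption{The solutions that do not satisfy \eqref{star}.}
\label{table}
\end{table}

In every row but one, the table gives integers with
\[
a'\equiv\pm q^la\pmod p,\qquad 4\max(a,a')\,\sigma<p,\qquad (-1)^l\sin\frac{\pi a}m\,\sin\frac{\pi a'}m<0 .
\]
Then (II) says that $G(a')=(-1)^lG(a)$, which contradicts Lemma~\ref{sign}.

The last case is $(k,r,p,q)=(3,6,39,5)$. Let $\Phi_0$ be the even part of $\Phi$. By (II), $\Phi_0(5t)=-\Phi_0(t)$. Hence
\[
\Phi_0(0)=\Phi_0(2)+\Phi_0(16)=\Phi_0(5)+\Phi_0(14)=\Phi_0(7)+\Phi_0(17)=0 .
\]
Let $\psi$ be the even function on $\Z/39$ with $\psi(0)=-16$, $\psi(2)=\psi(16)=-8$, $\psi(5)=\psi(14)=14$ and $\psi(7)=\psi(17)=12$, and with all other values zero. Then $\sum_t\psi(t)\Phi_0(t)=0$. This says that $\E\,\Psi(y)=0$, where
\[
\Psi(y)=\psi(y+\tfrac72)+\psi(y-\tfrac72)-\psi(y+\tfrac52)-\psi(y-\tfrac52).
\]
For $|y|=\frac12,\frac32,\dots,\frac{15}2$, the values of $\Psi$ are $8,6,2,-4,-4,-8,0,-14$. Elsewhere $\Psi\ge-60$. So $y^2+\Psi(y)>8$ for every $y\in\Z+\frac12$. Taking expectations gives $\sigma^2>8$, contrary to the table. This completes the proof. \qed

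\subsection{Proof of Theorem~\ref{null}}

Here $r=1$, and we may take $\mu_0=\mu$. By Lemma~\ref{between}, $q'=-q=k/2$ and $m=p$. Maximizing over $k$ in \eqref{var} gives, for $p\ge2$,
\[
\sigma^2=\frac pk-\frac{2(p^2-1)}{3k^2}\ \le\ \frac{3p^2}{8(p^2-1)},
\]
with equality only if $k=4(p^2-1)/(3p)$.

If $p\ge3$, then $q\not\equiv q'\pmod p$, so (II) holds and $q^2\equiv-1\pmod p$. Thus $p=5$ or $p\ge10$. If $p\ge10$, then $16\sigma^2<7<p$. If $p=5$, then $J=2$ and $\sigma<5/8$. In both cases \eqref{star} holds, a contradiction.

If $p=2$, then either alternative gives $G(1)=0$. So $y$ is odd with probability $\frac12$, and $\sigma^2\ge\frac12$. Since $\sigma^2=2/k-2/k^2$, this forces $k=2$, and the slopes are $\pm2$. If $p=1$, the slopes are $\pm1/q$. \qed

\section{Examples}\label{sec:examples}

\begin{example}[Two-component links]
Let $K\cup C$ be a link in $S^3$ with linking number $\ell$. Suppose that $a/b$ surgery on $C$ is an L-space. For instance, $C$ may be an unknot and $a/b$ any nonzero slope. In the surgered manifold, $K$ has order $|a|/\gcd(a,\ell)$. So if $a\nmid2\ell$, the exterior of $K$ either has compressible boundary or has pairwise distinct oriented Dehn fillings. No condition is placed on the knot type of $K$.
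\end{example}

\begin{example}[Rational tangle replacements]
Let $c$ be a crossing in a reduced alternating diagram of a knot, and let $M$ be the exterior of the lift of the crossing arc to the branched double cover. The determinants of the two resolutions at $c$ are positive, and they add up to the determinant of the knot \cite{OSdouble}. Hence the meridian $\mu$ of the lift has $|\mu|\ge2$, so the lift is homologically essential and has odd order.

By the Montesinos trick, the fillings of $M$ are the branched double covers of the links obtained by replacing $c$ with a rational tangle. If $\partial M$ is incompressible, Theorem~\ref{main} shows that these covers are pairwise distinct as oriented manifolds, whether or not they are L-spaces.
\end{example}

\begin{example}[Orientations]
Bleiler, Hodgson and Weeks found a hyperbolic knot in $L(49,18)$ with a nontrivial surgery giving $-L(49,18)$ \cite{BHW}. Its homology class is nonzero and has odd order. So Theorem~\ref{main} fails if orientation-reversing homeomorphisms are allowed.
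\end{example}

\begin{remark}\label{limits}
The conditions of Section~\ref{sec:floer} do not exclude classes of order two. For $r=2$ and $p=k=1$, Proposition~\ref{symmetry} says nothing, and the uniform distribution on $\{\pm\frac12,\pm\frac32\}$ satisfies \eqref{var}. Likewise, the slopes left by Theorem~\ref{null} are those that required other methods in $S^3$ \cite{DLME,OpenAI}.
\end{remark}

\begin{thebibliography}{99}
\small

\bibitem{APS} M. Atiyah, V. Patodi and I. Singer, \emph{Spectral asymmetry and Riemannian geometry II}, Math. Proc. Cambridge Philos. Soc. 78 (1975).

\bibitem{BHW} S. Bleiler, C. Hodgson and J. Weeks, \emph{Cosmetic surgery on knots}, Geom. Topol. Monogr. 2 (1999).

\bibitem{BL} S. Boyer and D. Lines, \emph{Surgery formulae for Casson's invariant and extensions to homology lens spaces}, J. Reine Angew. Math. 405 (1990).

\bibitem{DLME} A. Daemi, T. Lidman and M. Miller Eismeier, \emph{Filtered instanton homology and cosmetic surgery}, arXiv:2410.21248.

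\bibitem{Gainullin} F. Gainullin, \emph{Heegaard Floer homology and knots determined by their complements}, Algebr. Geom. Topol. 18 (2018).

\bibitem{Gordon} C. McA. Gordon, \emph{Dehn surgery on knots}, Proceedings of the International Congress of Mathematicians (Kyoto, 1990).

\bibitem{Hanselman} J. Hanselman, \emph{Heegaard Floer homology and cosmetic surgeries in $S^3$}, J. Eur. Math. Soc. 25 (2023).

\bibitem{HRW} J. Hanselman, J. Rasmussen and L. Watson, \emph{Bordered Floer homology for manifolds with torus boundary via immersed curves}, J. Amer. Math. Soc. 37 (2024).

\bibitem{HL} M. Hedden and A. S. Levine, \emph{A surgery formula for knot Floer homology}, Quantum Topol. 15 (2024).

\bibitem{Hom} J. Hom, \emph{A survey on Heegaard Floer homology and concordance}, J. Knot Theory Ramifications 26 (2017).

\bibitem{IJT} K. Ichihara, I. D. Jong and Y. Tsutsumi, \emph{Purely cosmetic surgeries and Casson--Walker--Lescop invariants}, arXiv:2603.11720.

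\bibitem{Ito} T. Ito, \emph{Applications of the Casson--Walker invariant to the knot complement and the cosmetic crossing conjectures}, arXiv:2103.15277.

\bibitem{Kirby} R. Kirby (ed.), \emph{Problems in low-dimensional topology}, Geometric Topology (Athens, GA, 1993), Amer. Math. Soc., 1997.

\bibitem{Lee} S.-J. Lee, \emph{Cosmetic crossings and the knot complement problem}, arXiv:2611.24532.

\bibitem{Lidman} T. Lidman, \emph{Cosmetic surgeries and the Poincar\'e homology sphere}, arXiv:1902.06801.

\bibitem{LM} T. Lidman and A. H. Moore, \emph{Cosmetic surgery in L-spaces and nugatory crossings}, Trans. Amer. Math. Soc. 369 (2017).

\bibitem{Ni} Y. Ni, \emph{Link Floer homology detects the Thurston norm}, Geom. Topol. 13 (2009).

\bibitem{NW} Y. Ni and Z. Wu, \emph{Cosmetic surgeries on knots in $S^3$}, J. Reine Angew. Math. 706 (2015).

\bibitem{NWgenus} Y. Ni and Z. Wu, \emph{Heegaard Floer correction terms and rational genus bounds}, Adv. Math. 267 (2014).

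\bibitem{OpenAI} OpenAI, \emph{Purely cosmetic surgery on knots in the three-sphere}, preprint (2026), github.com/openai/math.

\bibitem{OSabs} P. Ozsv\'ath and Z. Szab\'o, \emph{Absolutely graded Floer homologies and intersection forms for four-manifolds with boundary}, Adv. Math. 173 (2003).

\bibitem{OSdouble} P. Ozsv\'ath and Z. Szab\'o, \emph{On the Heegaard Floer homology of branched double-covers}, Adv. Math. 194 (2005).

\bibitem{OSrat} P. Ozsv\'ath and Z. Szab\'o, \emph{Knot Floer homology and rational surgeries}, Algebr. Geom. Topol. 11 (2011).

\bibitem{Pommersheim} J. Pommersheim, \emph{Toric varieties, lattice points and Dedekind sums}, Math. Ann. 295 (1993).

\bibitem{RG} H. Rademacher and E. Grosswald, \emph{Dedekind Sums}, Carus Math. Monogr. 16, 1972.

\bibitem{Rasmussen} J. Rasmussen, \emph{Lens space surgeries and a conjecture of Goda and Teragaito}, Geom. Topol. 8 (2004).

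\bibitem{Turaev} V. Turaev, \emph{Introduction to Combinatorial Torsions}, Birkh\"auser, 2001.

\bibitem{Wall} C. T. C. Wall, \emph{Quadratic forms on finite groups, and related topics}, Topology 2 (1963).

\bibitem{Wu} Z. Wu, \emph{Cosmetic surgery in L-space homology spheres}, Geom. Topol. 15 (2011).

\end{thebibliography}

\end{document}
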